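\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}

\title{A genus gap for curves on irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an irreducible curve with $C^2>0$ on a surface of general type $S$ of irregularity $q$. Mendes Lopes, Pardini and Pirola proved that $S$ is birational to the symmetric square of a curve if $p_a(C)=q$. We obtain the same conclusion whenever $p_a(C)<q+\lfloor q/450\rfloor$. Hence the value $q$ is followed by a gap of length linear in $q$, which is the correct order of magnitude. For a smooth curve of genus $g>q$ we also prove that $g-q\ge \Cliff(C)-5q^{2/3}$.
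\end{abstract}
\maketitle

\section{Introduction}

In this paper we show that the symmetric square of a curve can be recognized from one curve of positive self-intersection whose genus is only assumed to be close to the irregularity.
\medskip

An irreducible curve $C$ with $C^2>0$ on a surface $S$ of irregularity $q$ has $p_a(C)\ge q$. Mendes Lopes, Pardini and Pirola \cite[Theorem 1.1]{MPP1} settled the case of equality. If $S$ is of general type and contains a $1$-connected curve $D$ with $D^2>0$ and $p_a(D)=q$, then its minimal model is a product of curves or the symmetric square of a curve of genus $q$. Products do not occur if $D$ is $2$-connected, in particular if it is irreducible.

In \cite[Question 8.6]{MPP2} the same authors ask whether there are curves with $C^2>0$ and $q<p_a(C)<2q-1$. Examples with $p_a(C)=2q-2$ were found by Albano and Pirola \cite{AP} and by S\'aez \cite{Sa1}. S\'aez also excluded this range for curves of degree two, and for certain curves of degree three, on a symmetric square (\cite{Sa1}, \cite{Sa2}). To our knowledge, on an arbitrary surface not even the value $q+1$ had been excluded, however large $q$ is. Our first result excludes a fixed proportion of the range, with no assumption on the singularities of $C$ or on the pencils of $S$.

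\begin{thm}\label{main}
Let $S$ be a smooth surface of general type with irregularity $q$ and let $C\subset S$ be an irreducible curve with $C^2>0$. Then either:
\begin{itemize}
\item[(a)] $p_a(C)=q$ and the minimal model of $S$ is the symmetric square of a smooth curve of genus $q$, or
\item[(b)] $p_a(C)\ge q+\max\{1,\lfloor q/450\rfloor\}$.
\end{itemize}
\end{thm}

For smooth curves of large Clifford index the gap is much wider.

\begin{thm}\label{cliff}
Let $S$ be a smooth surface with irregularity $q$ and let $C\subset S$ be a smooth irreducible curve of genus $g\ge 4$ with $C^2>0$ and $g>q$. Then for every integer $w\ge 7$
$$g-q\ge \min\Bigl\{\Cliff(C)-2w,\ q-\frac{6q}{\sqrt w}\Bigr\}.$$
In particular $g-q\ge \Cliff(C)-5q^{2/3}$.
\end{thm}

\begin{cor}\label{general}
If in addition $C$ has maximal Clifford index, then $g\ge 2q-2-10q^{2/3}$.
\end{cor}

Theorem \ref{cliff} is a counterpart, for a curve that need not move, of the inequality $q_f\le g-c_f$ proved by Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} for non-isotrivial fibrations.
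\medskip

The gap in Theorem \ref{main} cannot be more than linear. If $B$ is hyperelliptic of genus $q\ge 3$, the preimage of a general line under $S^2(B)\to S^2(\pp^1)=\pp^2$ is a smooth curve of genus $2q$ and self-intersection $4$ (cf. \cite{Sa1}).

Moreover, ``irreducible'' cannot be weakened to ``$1$-connected''. Let $B'\to B$ be a connected \'etale double cover of a curve of genus $q-1\ge 2$, and let $G$ be a curve of genus $2$ with a bielliptic involution. The surface $(B'\times G)/\mathbb Z_2$ has irregularity $q$. A fixed point of $G$ gives a section of its fibration over $B$, and the sum $D$ of this section and a fibre has $D^2=2$ and $p_a(D)=q+1$.

The known examples suggest that (b) should read $p_a(C)\ge 2q-2$. We do not prove this. Theorem \ref{main} is new only for $q\ge 900$, and Corollary \ref{general} gives the expected bound only up to lower order terms and for curves of maximal Clifford index.
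\medskip

The method of \cite{MPP1} is to show that $C$ moves, and for $p_a(C)>q$ Brill--Noether theory no longer guarantees this. Our proofs have two steps. In \S\ref{sec:ineq} we twist the multiples of $C$ by a Poincar\'e class, which gives vector bundles on the normalization of $C$, and we estimate their degrees by expanding sections along a field of jets transverse to $C$. The outcome is that, if $p_a(C)>q$, no such field has small degree. In \S\ref{sec:two} and \S\ref{sec:smooth} we construct fields of small degree from the $1$-forms of $S$.

The twist by a Poincar\'e class is in the spirit of \cite{Vo}, and degrees are compared with integrals over Okounkov bodies as in \cite{BC}. The differentiation argument in Lemma \ref{moving} is due to Ein and Lazarsfeld \cite{EL}.
\bigskip

\noindent{\bf Notation:} Surfaces are smooth, projective and defined over $\mathbb C$. Irreducible curves are reduced. We write $V:=H^0(\Omega^1_S)$ and $a_+:=\max\{a,0\}$. For any line bundle $L$ on a smooth curve $X$ we set $c(L):=\deg L-2h^0(L)+2$, so that $c(L)=c(K_X-L)$. For $g(X)\ge4$, the Clifford index $\Cliff(X)$ is the minimum of $c(L)$ over the $L$ with $h^0(L),h^1(L)\ge 2$. It satisfies $\Cliff(X)+2\le\gon(X)\le (g(X)+3)/2$, and the second inequality holds in every genus.

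\section{Auxiliary facts}

We use two classical results (cf. \cite[Ch. III]{ACGH}, \cite[Ch. 3]{Ha}).
\medskip

$\bullet$ (Castelnuovo) An irreducible nondegenerate curve of degree $e$ in $\pp^r$, $r\ge2$, has arithmetic genus at most $\sum_{i\ge1}\bigl(e-1-i(r-1)\bigr)_+$.
\smallskip

$\bullet$ (Hopf) If $R_1,R_2$ are nonzero spaces of sections of line bundles on an irreducible curve, then $\dim (R_1\cdot R_2)\ge \dim R_1+\dim R_2-1$.

\begin{lem}\label{inj}
Let $C\subset S$ be an irreducible curve with $C^2>0$ and let $X$ be its normalization. Then $V\to H^0(K_X)$ is injective.
\end{lem}
\begin{proof}
For $0\ne\alpha\in V$, the real $(1,1)$-class of $\sqrt{-1}\,\alpha\wedge\bar\alpha$ is nonzero and has square zero. By the index theorem it is not orthogonal to $C$.
\end{proof}

The next statement is a form of the refined Clifford theorem (cf. \cite[\S5]{Be}).

\begin{lem}\label{plus}
Let $L$ be a line bundle on a smooth curve $X$ and let $c\ge0$ be an integer. If $c(L)\le c$ and both $L$ and $K_X-L$ have degree $>3c+2$, then $X$ is a double cover of a curve of genus $\le c/2$.
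\end{lem}
\begin{proof}
We may assume that $e:=\deg L\le g(X)-1$. Set $r:=h^0(L)-1\ge (e-c)/2$. From $e>3c+2$ we get $e\le 3r-2$ and $r\ge2$. So the map given by $|L|$ has degree $\le2$ onto its image. If it were birational, Castelnuovo's bound would give $g(X)\le (e-r)+(r-1)<e$. Hence it has degree $2$, and the normalization $B$ of the image carries a line bundle of degree $\le e/2<2r$ with at least $r+1$ sections. This is nonspecial by Clifford's theorem, so $g(B)\le e/2-r\le c/2$.
\end{proof}

\begin{lem}\label{double}
Let $\pi\colon X\to B$ be a double cover of smooth curves, let $\gamma:=g(B)$ and let $L$ be a line bundle on $X$ with $\deg L\ge4\gamma$. Then:
\begin{itemize}
\item[(i)] if $h^1(L)>2\gamma$, the ratio of any two nonzero sections of $L$ is a rational function on $B$;
\item[(ii)] $h^0(L)\le\max\{\frac12\deg L+1-\gamma,\ \deg L-g(X)+1+2\gamma\}$. In particular $c(L)\ge2\gamma$ if $\deg L\le 2g(X)-6\gamma$.
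\end{itemize}
\end{lem}
\begin{proof}
If $h^1(L)\le2\gamma$, then (ii) follows from Riemann--Roch. Otherwise $\pi_*L$ does not contain $\OO_B^{\oplus2}$, so all its sections lie in a line subbundle $L_0$. This gives (i). Since $\pi^*L_0$ injects into $L$, we have $\deg L_0\le\frac12\deg L$, and therefore
$h^0(L)=h^0(L_0)\le\max\{\gamma,\deg L_0+1-\gamma\}\le \frac12\deg L+1-\gamma$.
\end{proof}

Finally we need a fact from plane convex geometry. Fix positive numbers $w,h,d$ with $h^2<wd$. Let $(i,j)$ be coordinates on $\mathbb R^2_{\ge0}$ and set $v:=wi+j$. Let $T$ be the triangle $\{v\le h\}$, and let $\Pi_0\supset T$ be the triangle with vertices $(0,0)$, $(0,h)$, $(d/h,0)$. For a convex body $\Pi$, denote by $\Pi[t]$ the set of the form $\Pi\cap\{v\le\lambda\}$ that has area $t$.

\begin{lem}\label{convex}
Let $\Pi\subset\mathbb R^2_{\ge0}$ be a convex body of area $\ge d/2$ that contains $T$. If $\mu_1\ge w\mu_2\ge0$ and $0<t<d/2$, then
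$$\int_{\Pi[t]}(\mu_1i+\mu_2j)\le\int_{\Pi_0[t]}(\mu_1i+\mu_2j).$$
\end{lem}
\begin{proof}
Let $\rho$ be the length of the projection to the $i$-axis of the slice $\Pi\cap\{v=\lambda\}$. It is a concave function of $\lambda$. We regard $\rho$ and $\lambda$ as functions of the area $a=\int_0^\lambda\rho$, and we write $\rho_0,\lambda_0$ for the corresponding functions for $\Pi_0$.

The derivative of $\rho^2$ with respect to $a$ is twice that of $\rho$ with respect to $\lambda$, so $\rho^2$ is concave in $a$. It equals $\rho_0^2$ on $[0,h^2/2w]$. On $[h^2/2w,d/2]$ the function $\rho_0^2$ is affine and vanishes at the right endpoint. Hence $\rho\ge\rho_0$, and $\lambda=\int_0^a\rho^{-1}\le\lambda_0$.

The mean of $i$ on a slice of $\Pi$ is thus at most $\lambda/w-\rho/2\le\lambda_0/w-\rho_0/2$, which is its mean on the corresponding slice of $\Pi_0$. We conclude by writing $\mu_1i+\mu_2j=(\mu_1-w\mu_2)i+\mu_2v$ and integrating over $a\in[0,t]$.
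\end{proof}

\section{Curves with $p_a>q$}\label{sec:ineq}

In this section and in the next two we consider the following situation:
\begin{itemize}
\item $S$ is a surface with irregularity $q\ge2$;
\item $C\subset S$ is an irreducible curve with $d:=C^2>0$ and $g:=p_a(C)$;
\item $k:=g-q>0$.
\end{itemize}
We denote by $X$ the normalization of $C$ and by $\nu\colon X\to S$ the induced map. By Lemma \ref{inj} we have $q\le g(X)\le g$.

Let $\Delta\subset S\times X$ be the graph of $\nu$ and let $F:=\mathbb C(X)$. The generic point of $\Delta$ is an $F$-rational point $P$ of the generic fibre $S_F$ of $S\times X\to X$, and it is a smooth point of $C_F$.

For an integer $w\ge2$, a {\em transverse jet of length $w$} is an ideal $(u,y^w)$ of $\widehat\OO_{S_F,P}=F[[u,y]]$, where $u,y$ are parameters and $y$ is an equation of $C_F$. Given a jet, we order the monomials $u^iy^j$ lexicographically by $(wi+j,j)$. If $u^iy^j$ is the smallest monomial occurring in $\phi\ne0$, we set
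$$\ini(\phi):=(i,j),\qquad v(\phi):=wi+j.$$
These valuations do not change if $u,y$ are replaced by any parameters $u',y'$ with $u'\in(u,y^w)$.

Let $G_{ij}$ be the quotient of the ideal sheaf $\{\ini\ge(i,j)\}$ of $S\times X$ by the ideal sheaf $\{\ini>(i,j)\}$. It is a torsion free sheaf of rank one on $\Delta\cong X$, hence a line bundle. We say that the jet has {\em type $(\mu_1,\mu_2)$} if
$$\mu_1\ge w\mu_2\ge0\quad\text{and}\quad \deg G_{ij}\le\mu_1i+\mu_2j\ \text{ for all } i,j\ge0.$$

The assumption $k>0$ enters through part (ii) of the next lemma.

\begin{lem}\label{moving}
Fix a transverse jet of length $w$. Let $\Gamma\ne C_F$ be a curve of $S_F$, irreducible over $F$, with multiplicity $m\ge1$ at $P$. Let $n:=\Gamma C_F$ and let $v$ be the value of a local equation of $\Gamma$. Then:
\begin{itemize}
\item[(i)] $wn^2\ge v(v-w)$;
\item[(ii)] either $n\ge m+2$, or $n=2$ and $m=1$.
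\end{itemize}
\end{lem}
\begin{proof}
(i) A nonzero $\mathbb C$-derivation $\partial$ of $F$ acts on $\OO_{S_F}$. As $\phi$ runs over the local equations of $\Gamma$, the functions $\partial\phi|_\Gamma$ define a section of $\OO_\Gamma(\Gamma)$. This section is nonzero. Otherwise the closure of $\Gamma$ in $S\times X$ would be the pull back of a curve of $S$, and since it contains $\Delta$ this curve would be $C$.

At $P$ we have $v(\partial\phi)\ge v-w$ by the Leibniz rule. The substitution $u=u_1^w$ turns $v$ into the multiplicity and multiplies local intersection numbers by $w$. Hence $w\Gamma^2\ge v(v-w)$. On the other hand $\Gamma^2\le n^2/d\le n^2$ by the index theorem.
\smallskip

(ii) Assume that $n\le m+1$. For general $x\in X$, the corresponding curve $\Gamma_x\subset S$ cuts on $C$ a Cartier divisor $mx+R_x$, where $R_x$ is either zero or a smooth point $\psi(x)$ of $C$. In the latter case $\psi$ extends to a morphism $X\to X$.

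The map $x\mapsto\OO_C(mx+R_x)$ factors through $\Pic(S)\to\Pic(C)$. Since $g>q$, there is a nonzero $\omega\in H^0(\omega_C)=H^1(\OO_C)^\vee$ that annihilates the image of $H^1(\OO_S)$. Differentiating the map, we get the relation
$$m\omega+\psi^*\omega=0$$
between rational $1$-forms on $X$, where the second term is absent if $R_x=0$. So $R_x\ne0$ and $\psi$ is not constant. As $g(X)\ge2$, $\psi$ is an automorphism of finite order. Thus $-m$ is a root of unity, that is, $m=1$ and $n=2$.
\end{proof}

From now on we assume that $w=2$ or $w\ge7$, and we set
$$h:=\tfrac43\ \text{ if } w=2,\qquad h:=2\ \text{ if } w\ge7.$$

\begin{cor}\label{seshadri}
Every curve $\Gamma$ of $S_F$ satisfies $h\,v(\Gamma)\le w\,\Gamma C_F$.
\end{cor}
\begin{proof}
We may assume that $\Gamma$ is irreducible and passes through $P$. Since $v(C_F)=1$, we may also assume that $\Gamma\ne C_F$. In the notation of Lemma \ref{moving}, suppose that $hv>wn$. As $v\le wm$, the case $(n,m)=(2,1)$ does not occur, so $wn/h<v\le w(n-2)$.

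If $w=2$, this gives $n\ge9$ and $v\ge(3n+1)/2$. By Lemma \ref{moving} (i) we get $8n^2\ge(3n+1)(3n-3)$, which forces $n\le6$.

If $w\ge7$, it gives $n\ge5$. By Lemma \ref{moving} (i) we get $4n>w(n-2)$, which forces $w<20/3$.
\end{proof}

\begin{prop}\label{key}
Assume that there is a transverse jet of length $w$ and type $(\mu_1,\mu_2)$, and set $\sigma:=1-h^2/(wd)$. Then for every $0<s<1$
\begin{multline}\label{eq:key}
q(1-\sigma s^2)^2\le 2(1-\sigma s^2)+\frac{2\mu_1}{3h}\bigl(1-3\sigma s^2+\sigma(1+\sigma)s^3\bigr)\\
+\frac{2h\mu_2}{3d}(1-\sigma s^3).
\end{multline}
\end{prop}
\begin{proof}
{\em Step 1: the vector bundles.} By Lemma \ref{inj} there is a basis $\alpha_1,\dots,\alpha_q$ of $V$ whose pull backs $\alpha'_l$ to $X$ satisfy $\sqrt{-1}\int_X\alpha'_l\wedge\bar\alpha'_{l'}=\delta_{ll'}$. On $S\times X$ consider the $(1,1)$-class
$$\cP:=-\sqrt{-1}\sum_l(\alpha_l\wedge\bar\alpha'_l+\alpha'_l\wedge\bar\alpha_l).$$
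Up to sign, it is the image in $H^1(S)\otimes H^1(X)$ of the tensor dual to the nondegenerate form $\int_X\nu^*(\cdot\wedge\cdot)$ on $H^1(S,\mathbb Q)$. So it is rational, and we fix a $\mathbb Q$-divisor representing it. We identify divisors on $S$ with their pull backs to $S\times X$. The class $\cP$ is trivial on the fibres of both projections, and a direct computation gives
$$\cP\Delta=-2q,\qquad \cP^2C=-2q,\qquad \cP^3=0.$$

Fix an ample divisor $H$ on $S$ and rational numbers $0<t<d/2$ and $\eps>0$. The $\mathbb Q$-divisor $L:=C+\eps H+t\cP$ is relatively ample over $X$, and
$$L^3=-6qt^2+O(\eps),\qquad L\Delta=d-2qt+O(\eps).$$
For $m$ large and divisible, let $\cV_m$ be the direct image of $\OO(mL)$ on $X$. By Serre vanishing and Riemann--Roch,
\begin{equation}\label{eq:deg}
\deg\cV_m=m^3L^3/6+O(m^2).
\end{equation}
Restriction to finitely many suitable curves $\{p\}\times X$ embeds $\cV_m$ in a direct sum of line bundles of degree $0$. Hence every subsheaf of $\cV_m$ has degree $\le0$.
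\smallskip

{\em Step 2: the Okounkov body.} Let $\Lambda_m\subset\mathbb N^2$ be the set of values of $\ini$ on the nonzero elements of $H^0(S_F,mL)$. It has $h^0(S_F,mL)$ elements, and it does not change if we extend scalars to $\bar F$. Let $\Pi$ be the closed convex hull of $\bigcup_m\frac1m\Lambda_m$.

Let $S'\to S_F$ be the blow up of $P$ and of the next $w-1$ infinitely near points on $u=0$. After the unimodular change $(i,j)\mapsto(wi+j,(w-1)i+j)$, $\ini$ is the valuation of the flag on $S'$ given by the last exceptional curve and its intersection with the previous one. By \cite[Theorem A]{LM}, the Okounkov body of a big divisor on a surface has area equal to half the volume. So $\Pi$ has area $(C+\eps H)^2/2\ge d/2$. Comparing cardinalities, we see that $\Lambda_m$ contains all but $o(m^2)$ of the lattice points of $m\Pi$.

Let $\mathcal E$ be the sum of the total transforms of the $w$ exceptional curves. Then $\mathcal E^2=-w$, the divisor $-\mathcal E$ is nef over $S_F$, and the strict transform of a curve $\Gamma$ has intersection number $v(\Gamma)$ with $\mathcal E$. So $L-\frac hw\mathcal E$ is nef on $S'$ by Corollary \ref{seshadri}. The sections of $m(L-\frac hw\mathcal E)$ are the sections of $mL$ with $v\ge mh$. By asymptotic Riemann--Roch they form a subspace of codimension $m^2h^2/2w+o(m^2)$. Since $h^2/2w$ is the area of $T=\{v\le h\}$, it follows that $T\subset\Pi$.
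\smallskip

{\em Step 3: the estimate.} Write $\Pi[t]=\Pi\cap\{v\le\lambda\}$ and filter $\cV_m$ by $\ini$. The nonzero graded pieces are indexed by $(i,j)\in\Lambda_m$, and they are subsheaves of $G_{ij}\otimes\OO_\Delta(mL)$. The subsheaf of $\cV_m$ on which $v>m\lambda$ has degree $\le0$ by Step 1. Therefore
$$\deg\cV_m\le\sum_{(i,j)\in\Lambda_m,\ wi+j\le m\lambda}(\mu_1i+\mu_2j+mL\Delta).$$
We divide by $m^3$ and let $m\to\infty$, using \eqref{eq:deg} and Step 2. Then we apply Lemma \ref{convex} and let $\eps\to0$. This gives
\begin{equation}\label{eq:int}
qt^2\le td+\int_{\Pi_0[t]}(\mu_1i+\mu_2j),
\end{equation}
which by continuity holds for all real $t\in(0,d/2)$.

The triangle $\Pi_0\setminus T$ has area $\sigma d/2$. Shrink it by the factor $s$ towards its vertex $(d/h,0)$. The resulting triangle has centroid $\bigl(\frac dh(1-\frac{s(1+\sigma)}3),\frac{sh}3\bigr)$, and its complement in $\Pi_0$ is $\Pi_0[t]$ for $t=\frac d2(1-\sigma s^2)$. Hence
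$$\int_{\Pi_0[t]}i=\frac{d^2}{6h}\bigl(1-3\sigma s^2+\sigma(1+\sigma)s^3\bigr),\qquad
\int_{\Pi_0[t]}j=\frac{hd}6(1-\sigma s^3).$$
Substituting in \eqref{eq:int} and dividing by $d^2/4$, we obtain \eqref{eq:key}.
\end{proof}

\section{The case when $p_a-q$ is small}\label{sec:two}

Here we show that $E:=\nu^*\Omega^1_S$ is very unstable when $k$ is small compared with $q$. For double covers we use a parity argument, in the spirit of Pirola's rigidity theorem for hyperelliptic curves in abelian varieties \cite{Pi}.

\begin{prop}\label{unstable}
If $q\ge100(k+1)$, there is an exact sequence
$$0\to M\to E\to Q\to0,$$
with $M,Q$ line bundles, such that $M\to E\to K_X$ is nonzero and $\deg Q\le12(k+1)$.
\end{prop}
\begin{proof}
By Lemma \ref{inj} we regard $V$ as a subspace both of $H^0(E)$ and of $H^0(K_X)$. Some nonzero element of $V$ vanishes, as a section of $E$, at $\lfloor(q-1)/2\rfloor$ points. Let $M$ be the line subbundle containing it and let $Q:=E/M$. Then $M\to K_X$ is nonzero and $\deg M\ge q/2-1$.

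Write $\deg E=2q-4+\kappa$, so that $\kappa=2k+2-d\le2k+1$ by adjunction. Assume for contradiction that $b:=\deg Q>12(k+1)$. Then
\begin{equation}\label{eq:range}
\tfrac q2-1\le\deg M<2q-10k-15,\qquad 12(k+1)<b\le\tfrac32q+2k-2.
\end{equation}
Since $h^0(M)+h^0(Q)\ge q$, we have $c(M)+c(Q)\le\kappa$. So one of $c(M)$, $c(Q)$ is $\le k$. By Lemma \ref{plus} and \eqref{eq:range}, there is a double cover $X\to B$ with $\gamma:=g(B)\le k/2$.

Choose a nonconstant rational function $f$ on $B$ whose poles on $X$ are bounded by an effective divisor $Z$ of degree $2\gamma+2$. By \eqref{eq:range} and Lemma \ref{double} (ii), each of $M$, $Q$, $M+Z$, $Q+Z$ has $c\ge2\gamma$. In particular $\kappa\ge0$ and
\begin{equation}\label{eq:h0}
\begin{gathered}
h^0(E(Z))\le q+\tfrac\kappa2+2,\qquad h^0(M)\le q-1-\gamma-\tfrac{b-\kappa}2,\\
b-\kappa+2\gamma\le2h^0(Q)-2\le b-2\gamma.
\end{gathered}
\end{equation}
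It follows that $h^1(Q)\ge q-(b+\kappa)/2>2\gamma$. By Lemma \ref{double} (i), the ratios of sections of $Q$ are invariant under the covering involution.

Fix $0\ne s_0\in H^0(Q)$. Applying $E\to K_X$ and dividing by $s_0$, we get a linear map $\tau$ from $H^0(E\otimes Q(Z))$ to the space of rational $1$-forms on $X$. We count separately sections with anti-invariant and with invariant image.
\smallskip

{\em Anti-invariant forms.} The space $V^-\subset V$ of forms that are anti-invariant on $X$ has dimension $\ge q-\gamma$. By \eqref{eq:range} and \eqref{eq:h0} this exceeds both $h^0(M)$ and $h^0(Q)$. So the kernel and the image of $V^-\to H^0(Q)$ are both nonzero. Applying Hopf's lemma to each of them, we find that $\Sigma:=V^-\cdot H^0(Q)\subset H^0(E\otimes Q)$ satisfies
$$\dim\Sigma\ge q-\gamma+2h^0(Q)-2\ge q+b-\kappa+\gamma.$$
The forms in $\tau(\Sigma)$ are anti-invariant.
\smallskip

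{\em Invariant forms.} Let $U$ be the kernel of the map $V\to H^0(E(Z))/V$ given by multiplication by $f$, and let $\bar U$ be its image in $H^0(Q)$. By \eqref{eq:h0},
$$\dim\bar U\ge q-\tfrac\kappa2-2-h^0(M)\ge\tfrac b2-\kappa+\gamma-1.$$
Let $\alpha\in U$ and let $\beta\in V$ be such that $\beta=f\alpha$ as sections of $E$. In local coordinates on $S$ write $\alpha=\sum a_l\,dz_l$ and $\beta=\sum b_l\,dz_l$. Since $b_l=fa_l$ on $X$, the expression
$$\sum_l(db_l-f\,da_l)\otimes dz_l$$
does not depend on the coordinates, and it defines a section of $E\otimes E(Z)$. Applying $E\to K_X$ to the first factor gives $df\otimes\alpha$. Thus the image of $\tau$ contains the forms $(\bar\alpha/s_0)\,df$ for all $\bar\alpha\in\bar U$, and these are invariant.
\smallskip

Putting the two counts together,
$$h^0(E\otimes Q(Z))\ge\dim\Sigma+\dim\bar U\ge q+\tfrac32b-2\kappa+2\gamma-1.$$
On the other hand, Clifford's theorem and Riemann--Roch give $h^0(M+Q+Z)\le q+\kappa+2\gamma$, and Lemma \ref{double} gives $h^0(2Q+Z)\le\max\{b+2,\,2b+4\gamma+3-q\}$. Therefore
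$$\tfrac b2\le3\kappa+1+\max\{2,\ b+4\gamma+3-q\}.$$
If the maximum is $2$, then $b\le6\kappa+6\le12(k+1)$. Otherwise $q-b/2\le8k+7$, and \eqref{eq:range} gives $q\le36k+24$. Both conclusions contradict our assumptions.
\end{proof}

\begin{cor}\label{jet2}
If $q\ge100(k+1)$, there is a transverse jet of length $2$ and type $(2g-2-b,\,b)$ for some $0\le b\le12(k+1)$.
\end{cor}
\begin{proof}
The conormal bundle of $\Delta$ is $E$. Choose local generators $u,y'$ of the ideal of $\Delta$ such that the class of $u$ generates $M$. The ideal $(u,y'^2)$ is independent of the choices, and it is a transverse jet because $M\to K_X$ is nonzero. The sheaf $G_{ij}$ is locally generated by $u^iy'^j$, hence $G_{ij}=M^{\otimes i}\otimes Q^{\otimes j}$. Set $b:=(\deg Q)_+$. Since $\deg M\le2g-2$ and $\deg M+\deg Q\le2g-2$, we have $\deg M\le2g-2-b$. Finally, $2g-2-b\ge2b$.
\end{proof}

\section{The smooth case}\label{sec:smooth}

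In this section we assume in addition that $C$ is smooth of genus $g\ge4$, and that $c:=\Cliff(C)$ satisfies $c>k+2w$ for some integer $w\ge7$. We set $n:=2w-1$, so that
\begin{equation}\label{eq:c}
k+n+2\le c\le(g-1)/2.
\end{equation}
The first lemma iterates an argument used to first order in \cite[\S2]{BGN}.

\begin{lem}\label{isotropic}
There is a subspace $W\subset V$ of dimension $q-n$ such that $\alpha\wedge\beta\in H^0(K_S-nC)$ for all $\alpha,\beta\in W$.
\end{lem}
\begin{proof}
For $0\le l\le n$ we construct a rank $2$ locally free subsheaf $\Omega_l\subset\Omega^1_S$ with determinant $K_S-lC$, equal to $\Omega^1_S$ off $C$, and a subspace $W_l\subset H^0(\Omega_l)$ of dimension $q-l$. We start with $\Omega_0=\Omega^1_S$ and $W_0=V$, and in the end we take $W:=W_n$.

Let $l<n$ and $E_l:=\Omega_l|_C$. By Lemma \ref{inj}, $W_l$ injects into $H^0(E_l)$. As $\deg E_l=2g-2-(l+1)d<2g-2$, we have $h^0(\det E_l)\le g-1$. The Grassmannian of planes in $W_l$ has dimension $2(q-l)-4\ge g-1$ by \eqref{eq:c}. So the kernel of $\bigwedge^2W_l\to H^0(\det E_l)$ contains a nonzero decomposable tensor, and $E_l$ has a line subbundle $M$ with $h^0(M)\ge2$.

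Set $Q:=E_l/M$ and suppose that $h^0(Q)\ge2$. Then $M$ and $Q$ both have degree $\ge c+2$. Each $L\in\{M,Q\}$ satisfies $c(L)\ge c$: this holds by definition if $h^1(L)\ge2$, and otherwise $c(L)\ge2g-2-\deg L\ge c+2$. Hence
$$2c\le c(M)+c(Q)\le\deg E_l-2(q-l)+4\le2k+l+1,$$
contradicting \eqref{eq:c}. So $h^0(Q)\le1$. We let $\Omega_{l+1}$ be the kernel of $\Omega_l\to Q$ and $W_{l+1}$ a hyperplane of $W_l$ that maps to zero in $H^0(Q)$.
\end{proof}

Consider the linear series $W\subset H^0(K_C)$. For $p\in C$, let $b_p$ be the multiplicity of $p$ in its base divisor.

\begin{lem}\label{castelnuovo}
The series $W$ maps $C$ birationally onto a curve $C'$. If $\delta_p$ is the $\delta$-invariant of the branch of $C'$ corresponding to $p$, then $\sum_p(\delta_p+2b_p)\le2g$.
\end{lem}
\begin{proof}
By \eqref{eq:c} we have $r:=\dim W-1\ge g-c+1\ge(g+3)/2$. Suppose that the map has degree $m\ge2$ onto its image, and let $B$ be the normalization of the image. The hyperplane bundle of $B$ has degree $e\le(2g-2)/m<2r$, so it is nonspecial and $g(B)\le e-r$. Then
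$$\gon(C)\le m(e-r+3)/2\le g-r+2\le c+1,$$
which is impossible.

So $C'$ has degree $2g-2-b$, where $b:=\sum b_p$. As $r-1\ge g/2$, Castelnuovo's bound gives
$$g+\sum\delta_p\le p_a(C')\le\sum_{i=1}^3\bigl(2g-b-ig/2\bigr)_+.$$
This forces $b\le g$, and then the right hand side is at most $3g-2b$.
\end{proof}

Next we describe the leaves of a form of $W$ near a point $p\in C$. Choose $\beta_0\in W$ whose restriction to $C$ vanishes to order exactly $b_p$ at $p$. Let $f_0$ be its local primitive with $f_0(p)=0$, and set $m:=b_p+1$. By the versality of the standard unfolding of $x^m$ (\cite[\S8]{AGV}), there are analytic coordinates $x,y$ at $p$ such that $C=\{y=0\}$ and
$$f_0=x^m+\sum_{l=2}^ma_l(y)x^{m-l},\qquad a_l(0)=0.$$
Set $e_p:=\max_l\,l/\ord(a_l)$, with $e_p:=0$ if $f_0=x^m$. We solve $f_0(x,y)=z^m$ for $x/z$ as a power series in the quantities $a_l(y)z^{-l}$. This shows that, for small $z\ne0$, the leaf through $(z,0)$ has equation
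\begin{equation}\label{eq:leaf}
x=z\Bigl(1+\sum_{j\ge1}c_j(z)y^j\Bigr),
\end{equation}
where $c_j$ is a polynomial in $z^{-1}$ of degree $\le je_p$.

\begin{lem}\label{local}
For every $p\in C$ one has $(n+1)e_p\le2(\delta_p+2b_p)$.
\end{lem}
\begin{proof}
We may assume that $e:=e_p>0$, so that $m\ge2$. For real $\eps>0$ set $f_\eps(\xi,\eta):=\eps^{-m}f_0(\eps\xi,\eps^e\eta)$. As $\eps\to0$, $f_\eps$ converges uniformly on compact sets to a weighted homogeneous polynomial
$$R(\xi,\eta)=\prod_{l=1}^m(\xi-r_l\eta^{1/e}),$$
where the $r_l$ have sum zero and are not all zero.

The curve $R=1$ is smooth by Euler's relation. It is finite over the $\eta$-line and unramified over $\eta=0$. Its component through $(1,0)$ is not the graph of a polynomial $\psi(\eta)$. Indeed, in that case all the factors $\psi(\eta)-r_l\eta^{1/e}$ would be constant, and the $r_l$ would be equal. So this component also contains a point $(\zeta,0)$ with $\zeta^m=1$ and $\zeta\ne1$. Choose a path on it from $(1,0)$ to $(\zeta,0)$. For small $\eps$, it deforms to a nearby path with the same endpoints on the curve $f_\eps=1$.

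Let $\beta\in W$. By Lemma \ref{isotropic}, $\beta_0\wedge\beta=y^nA\,dx\wedge dy$ with $A$ holomorphic. The restriction of $\beta$ to the curve $f_\eps=1$ is therefore
$$\eps^{(n+1)e+1-m}\,\eta^nA(\eps\xi,\eps^e\eta)\,\frac{d\xi\wedge d\eta}{df_\eps}.$$
Let $\varphi(x)$ be a primitive of $\beta|_C$. Since $\beta$ is exact near $p$, integration along the path gives $\varphi(\zeta\eps)-\varphi(\eps)=O(\eps^{(n+1)e+1-m})$. We differentiate and divide by $d(x^m)$. It follows that the function $\beta|_C/\beta_0|_C$ is invariant under $x\mapsto\zeta x$ modulo terms of order $\ge N:=(n+1)e+1-2m$.

These functions generate the complete local ring of the branch of $C'$ at $p$. So the semigroup of the branch contains no integer $j<N$ with $\zeta^j\ne1$, and thus $2\delta_p\ge N-1$. We conclude because $m\le2b_p$.
\end{proof}

\begin{prop}\label{jetw}
There is a transverse jet of length $w$ and type $(2g,\,2g/w)$.
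\end{prop}
\begin{proof}
For $0\ne\beta\in W$, let $u_\beta\in\widehat\OO_{S_F,P}$ be the formal primitive of $\beta$ that vanishes at $P$. Since $\beta|_C\ne0$, the ideal $(u_\beta,y^w)$ is a transverse jet. By Lemma \ref{isotropic} we have $u_{\beta'}\in(u_\beta,y^{n+1})$ for every $\beta'\in W$, so this jet does not depend on $\beta$.

Near $(p,p)\in S\times C$ we use the coordinates $x,y$ introduced above, and the coordinate $z$ induced by $x$ on the second factor. By \eqref{eq:leaf} the jet is $(u,y^w)$, where
$$u=x-z\Bigl(1+\sum_{1\le j<w}c_j(z)y^j\Bigr).$$
Send a function with $\ini\ge(i,j)$ to its coefficient of $u^iy^j$ times $(dz)^iy^j$. This is independent of the coordinates, and it embeds $G_{ij}$ in the sheaf of rational sections of $K_C^{\otimes i}\otimes\OO_C(-jC)$. If a holomorphic function of $x,y,z$ is expanded in $u$ and $y$, the coefficient of $u^iy^j$ has a pole of order at most $je_p$ at $z=0$. Hence
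$$\deg G_{ij}\le i(2g-2)-jd+j\sum_pe_p.$$
By Lemmas \ref{castelnuovo} and \ref{local}, $\sum e_p\le4g/(n+1)=2g/w$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inj} we have $k=p_a(C)-q\ge0$. If $k=0$, we are in case (a) by \cite[Theorem 1.1]{MPP1}. So let $k\ge1$, and assume that (b) fails, namely that $q\ge450(k+1)$.

We apply Proposition \ref{key} to the jet of Corollary \ref{jet2}, with $w=2$, $h=\frac43$ and $s=\frac34$. Then $\sigma=1-\frac8{9d}\in[\frac19,1)$. Setting
$$\Phi:=1-3\sigma s^2+\sigma(1+\sigma)s^3=1-\tfrac{81}{64}\sigma+\tfrac{27}{64}\sigma^2\in(0,1),$$
we can rewrite \eqref{eq:key} as
$$q\Bigl(\frac9{64}\sigma-\frac{27}{256}\sigma^2\Bigr)\le2(1-\sigma s^2)+(k-1)\Phi+b\Bigl(\frac8{9d}\Bigl(1-\frac{27}{64}\sigma\Bigr)-\frac\Phi2\Bigr).$$
The coefficient of $q$ is concave in $\sigma$, and its minimum on $[\frac19,1]$ is $\frac{11}{768}$. The coefficient of $b$ is less than $\frac49$: this is clear for $d\ge2$, and for $d=1$ it equals $\frac{239}{576}$. Since $0\le b\le12(k+1)$, we obtain
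$$\frac{11}{768}\,q\le(k+1)+\frac{16}3(k+1).$$
Hence $q<443(k+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cliff}]
Write $c=\Cliff(C)$ and assume that $k<c-2w$. Then $q=g-k>c$, hence $g<2q$ and $2w<q$. We apply Proposition \ref{key} to the jet of Proposition \ref{jetw}, with $h=2$. Setting $\tau:=1-\sigma=4/(wd)$, we get
$$q(1-\sigma s^2)^2\le2(1-\sigma s^2)+\frac{2g}3\bigl(1+\tau-3\sigma s^2+2\sigma^2s^3\bigr).$$

Let $\eps:=2/\sqrt w$ and $\theta:=1-\eps$. Since $\tau\le\eps^2$, we may take $s=\theta/\sqrt\sigma\in(0,1)$. As $\sqrt\sigma\le1-\tau/2$, the last bracket is at most
$$(1-\theta)^2(1+2\theta)+\tau(1-\theta^3)\le3\eps^2+\eps^3.$$
Moreover $1-\sigma s^2=\eps(2-\eps)$. Dividing by $2\eps^2$, we find
$$2q(1-\eps)\le\sqrt w+g(1+\eps/3).$$
Using $g<2q$ and $2w<q$, we conclude that
$$g-q\ge q-\frac{16q}{3\sqrt w}-\sqrt w\ge q-\frac{6q}{\sqrt w}.$$
This proves the first statement.

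For the second, suppose that $k<c-5q^{2/3}$. Then $q>c>5q^{2/3}$, so $q>125$. The integer $w:=\lfloor\frac52q^{2/3}\rfloor$ satisfies $w\ge7$, $2w\le5q^{2/3}$ and $6q/\sqrt w\le5q^{2/3}$. So the first statement gives $k\ge c-5q^{2/3}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
Apply Theorem \ref{cliff} with $\Cliff(C)=\lfloor(g-1)/2\rfloor\ge g/2-1$.
\end{proof}

\begin{thebibliography}{MPP2}

\bibitem[AP]{AP} A. Albano, G. P. Pirola, {\em Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. {\bf 195} (2016), 1255--1268.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, {\em Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, {\em Singularities of differentiable maps, Vol. I}, Birkh\"auser, 1985.

\bibitem[BGN]{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso, J. C. Naranjo, {\em Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. {\bf 739} (2018), 297--308.

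\bibitem[Be]{Be} A. Beauville, {\em L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem[BC]{BC} S. Boucksom, H. Chen, {\em Okounkov bodies of filtered linear series}, Compos. Math. {\bf 147} (2011), 1205--1229.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, {\em Seshadri constants on smooth surfaces}, Ast\'erisque {\bf 218} (1993), 177--186.

\bibitem[Ha]{Ha} J. Harris, {\em Curves in projective space}, with the collaboration of D. Eisenbud, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, {\em Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem[MPP1]{MPP1} M. Mendes Lopes, R. Pardini, G. P. Pirola, {\em A characterization of the symmetric square of a curve}, Int. Math. Res. Not. IMRN (2012), 493--500; arXiv:1008.1790.

\bibitem[MPP2]{MPP2} M. Mendes Lopes, R. Pardini, G. P. Pirola, {\em Brill--Noether loci for divisors on irregular varieties}, J. Eur. Math. Soc. {\bf 16} (2014), 2033--2057.

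\bibitem[Pi]{Pi} G. P. Pirola, {\em Curves on generic Kummer varieties}, Duke Math. J. {\bf 59} (1989), 701--708.

\bibitem[Sa1]{Sa1} M. S\'aez, {\em Classification of degree two curves in the symmetric square with positive self-intersection}, arXiv:1503.05143.

\bibitem[Sa2]{Sa2} M. S\'aez, {\em On degree three curves in $C^{(2)}$ with positive self-intersection}, arXiv:1508.04971.

\bibitem[Vo]{Vo} P. Vojta, {\em Mordell's conjecture over function fields}, Invent. Math. {\bf 98} (1989), 115--138.

\end{thebibliography}

\end{document}
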